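# Stable law of the superfluid fraction and fit-free fragmentation probability for a one-dimensional Bose gas in laser speckle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of the superfluid fraction $f_s$ of a one-dimensional Gross–Pitaevskii condensate in a repulsive speckle potential is derived in the limit of weak, smooth disorder. At the system size where the condensate fragments, $1/f_s-1$ is proved to converge to a one-sided stable variable. Its index $a\in(0,1)$ is fixed by the most probable barrier of given tunnelling action. The bimodal distribution known from simulations is thus obtained as an explicit series, and its peak at zero turns out to be a singularity $f_s^{a-1}$. Deep in the Thomas–Fermi regime this peak becomes a point mass, whose weight is calculated in closed form. This removes both fitted constants from the extreme-value formula of Albert and Müller.

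## I. Introduction

A supercurrent in one dimension must cross every obstacle in its way. Disordered bosons [1,2] are therefore sensitive to the rarest barriers in their environment, which act as weak Josephson links [3]. The effect is already present in Gross–Pitaevskii (GP) theory. There the loss of superfluidity has been located numerically [4], and sufficient conditions for complete and for vanishing superfluidity have been proved for point impurities [5].

Albert and Müller [6] asked for the whole distribution of the superfluid fraction $f_s$ in a sample of length $L$. They solved the GP equation numerically in a speckle of strength $U_0$ and correlation length $\ell_c$, and found one peak near $f_s=1$ and another at $f_s=0$. For the weight of the second peak they proposed

$$\eta=1-\left[1-e^{-1-\gamma\mu/U_0}\right]^{\alpha L/\ell_c},\tag{1}$$

where $\mu$ is the interaction energy. The constants $\alpha=0.86$ and $\gamma$ (equal to $1.28$ when $\ell_c$ is ten healing lengths) were fitted. The shape of the distribution was not derived.

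The closest analytical work concerns weak links. Vosk and Altman [7] obtained power-law distributed Josephson couplings by combining a WKB formula [8] with a division of the potential into independent segments. Pollet, Prokof'ev and Svistunov [9] noted the relevance of stable laws for the inverse stiffness, and Pielawa and Altman [10] found double-peaked distributions in Josephson arrays. In this literature the power law is assumed or obtained approximately; see the discussion in Ref. [11]. Stable limits have been proved for sums of independent random exponentials [12], whose structure resembles the one found below. To our knowledge, none of this work derives the distribution of $f_s$ from the GP equation.

Here we give such a derivation for weak and smooth speckle. The main step is to prove that the weakest links follow a power law up to a factor tending to one, and not merely on a logarithmic scale. The exponent comes from an optimal-fluctuation problem in the spirit of Halperin and Lax [13].

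Section II states the limit law, and Section III proves it. Section IV derives the replacement for Eq. (1), and Section V concludes. The two appendices treat the optimal barrier and the GP density near a barrier.

## II. The superfluid fraction and its limiting distribution

We use the speckle model of Ref. [6]. A condensate of mean density $n_0$ and coupling $g$ fills $[0,L]$, with Neumann boundary conditions. Put $\mu=gn_0$ and $\xi=\hbar/\sqrt{m\mu}$. The potential is $U_0|E(x)|^2$, where $E$ is a centred circular complex Gaussian field with covariance $K((x-y)/\ell_c)$ and $K(x)=e^{-x^2/4}$.

We measure lengths in units of $\ell_c$, and energies, including $g|\psi|^2$, in units of $\mu+U_0$. Besides $L$, two parameters remain:

$$\sigma=\frac{U_0}{\mu+U_0},\qquad \epsilon=\frac{\xi}{\ell_c}\sqrt{\frac{1-\sigma}{2}}.\tag{2}$$

Write $F=\sqrt\sigma E$ and $V=|F|^2$, and let a bar denote the spatial average. The ground state $\psi>0$ and the superfluid fraction [5–7] satisfy

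$$\epsilon^2\psi''=(W+\psi^2)\psi,\qquad W=V-\mu_L,\qquad \overline{\psi^2}=1-\sigma,\qquad f_s^{-1}=(1-\sigma)\,\overline{\psi^{-2}}.\tag{3}$$

The chemical potential $\mu_L$ depends on the sample. All sizes considered below are exponentially large in $1/\sigma$. Appendix B shows that, with probability tending to one ("whp"),

$$\psi^2\le\mu_L=1+O(\sigma^2).\tag{4}$$

A *barrier* of a field is a bounded component $(x_-,x_+)$ of the set where its squared modulus $V$ exceeds 1. Its action and its resistance are

$$A=\int_{x_-}^{x_+}\sqrt{V-1}\,dx,\qquad R=\frac{\pi e^{A/\epsilon}}{\sqrt{\max\{|V'(x_-)V'(x_+)|,\epsilon\}}}.\tag{5}$$

The maximum only excludes degenerate slopes. Let $\mathcal N(t)$ be the probability that $F$ has a barrier with $x_-\in[0,1)$ and $R>t$. The *fragmentation length* $L_*$ is the smallest $t\ge1$ with $t\,\mathcal N(t)=1$. It depends only on the statistics of one barrier and does not involve the nonlinear equation.

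The Gaussian weight of a field profile $\phi$ is $e^{-\|\phi\|^2/\sigma}$, where

$$\|\phi\|^2=\frac{1}{4\pi^{3/2}}\int|\hat\phi(k)|^2e^{k^2}dk.\tag{6}$$

This is the norm of the Hilbert space $H$ with reproducing kernel $K$. Elements of $H$ are analytic, vanish at infinity, and obey $|\phi|\le\|\phi\|$ and $|\phi^{(j)}|\le C_j\|\phi\|$. Weak convergence in $H$ implies local uniform convergence of all derivatives. The cost of an action $S$ is

$$I(S)=\min\Big\{\|\phi\|^2:\ |\phi|\ge1\text{ on some closed interval }J,\ \int_J\sqrt{|\phi|^2-1}\ge S\Big\}.\tag{7}$$

Appendix A proves the following.

**Lemma 1.**

(i) $I$ is continuous and increasing, with $I(0)=1$. The ratio $I(S)/S$ decreases strictly from $\infty$ to $1/\sqrt\pi$.

(ii) For $S>0$, every minimizer $\phi$ is positive up to a constant phase. It has exactly one barrier, with action $S$ and simple turning points, and $\phi<1$ outside the closure of that barrier. Its index

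$$a=2S\Big/\int_{x_-}^{x_+}\frac{\phi^2\,dx}{\sqrt{\phi^2-1}}\tag{8}$$

lies in $(0,1)$. It equals $d\ln I/d\ln S$ wherever this derivative exists.

(iii) For $0<S\le1$ the minimizer is unique up to phase and translation, and $I(1)<1.6$. For all but countably many $S$, all minimizers have the same index.

(iv) As $S\to0$, $a=\sqrt2S/\pi+O(S^2)$ and $I=1+\sqrt2S/\pi+O(S^2)$.

The control parameter is $b=\sigma/\epsilon\simeq\sqrt2\,U_0\ell_c/(\mu\xi)$. For $b>1/\sqrt\pi$, the equation $I(S)=bS$ has exactly one solution $S$. We call $b$ *regular* if the minimizers at this $S$ share one index $a$. By Lemma 1, every $b\ge1.6$ is regular, and at most countably many smaller values are not. Moreover $a=\sqrt2/(\pi b)+O(b^{-2})$ for large $b$.

**Theorem 1.** Let $\epsilon\to0$ at fixed $b$.

(a) If $\epsilon\ln L\to S'\in(0,\infty)$ and $bS'<I(S')$, then $f_s\to1$ in probability. For $b\le1/\sqrt\pi$ this covers every $S'$.

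(b) Let $b>1/\sqrt\pi$ be regular. Then $\epsilon\ln L_*\to S$. If $L/L_*\to\ell\in(0,\infty)$, then $f_s^{-1}-1$ converges in distribution to the positive stable variable $Y$ with

$$\langle e^{-uY}\rangle=\exp\left[-\Gamma(1-a)\,\Lambda\,u^a\right],\qquad\Lambda=\ell^{\,1-a}.\tag{9}$$

The classical series for stable laws [14] then gives the full distribution. For $0<f<1$,

$$\mathrm{Prob}(f_s\le f)\to\frac1\pi\sum_{k\ge1}\frac{(-1)^{k+1}\Gamma(ka)\sin(\pi ka)}{k!}\left[\Gamma(1-a)\Lambda\Big(\frac{f}{1-f}\Big)^{a}\right]^k.\tag{10}$$

The limiting density diverges as $a\Lambda f^{a-1}$ at $f=0$ and vanishes at $f=1$. For small $\Lambda$ almost all of its mass lies near 1, so it has a second maximum there. This is the bimodal shape observed in Ref. [6]. At fixed $b$ the peak at zero is not a point mass, since the weight below a small threshold $f$ is asymptotic to $\Lambda f^a$.

Part (a) shows that fragmentation on these scales requires $U_0/\mu>\xi/(\sqrt{2\pi}\,\ell_c)$. Equation (1) with fixed constants has no such threshold.

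## III. Derivation of the stable law

We need two deterministic facts, proved in Appendix B. Write $W_\pm=\max(\pm W,0)$.

**Lemma 2.** Let $\psi>0$ solve the GP equation in a region where $|W'|\le C_0$. Take $r\ge\epsilon^{2/3}$ and put $\theta=(2C_0+9)r$. At distance at least $2r$ from the ends of the region,

$$|\psi^2-W_-|\le\theta,\qquad(\epsilon\psi'/\psi)^2\le W_++\theta.\tag{11}$$

Hence $\psi^2\ge\theta$ where $W\le-2\theta$. On each interior component $J$ of $\{W>-2\theta\}$,

$$\psi^{-2}\le\theta^{-1}\exp\Big(\epsilon^{-1}\int_J\sqrt{W+3\theta}\Big).\tag{12}$$

**Lemma 3.** Let $\epsilon\to0$. Suppose $W$ converges locally in $C^2$ to a function that is positive on a bounded open interval, has simple zeros at its ends, and is negative elsewhere. Then, over any fixed bounded neighbourhood of the closed interval,

$$\int\psi^{-2}dx=\frac{\pi+o(1)}{\sqrt{|W'(x_-)W'(x_+)|}}\exp\Big(\epsilon^{-1}\int_{x_-}^{x_+}\sqrt W\Big),\tag{13}$$

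where $x_\pm$ are the zeros of $W$.

Lemma 3 is a rigorous form of the matching calculation of Refs. [7,8]. In this section we use Lemma 2 with $r=\epsilon^{2/3}$.

### A. Reduction to finitely many modes

The functions $e_k=x^ke^{-x^2/4}/\sqrt{2^kk!}$ form an orthonormal basis of $H$. Thus $F=\sqrt\sigma\sum_k\zeta_ke_k$ with independent standard complex Gaussians $\zeta_k$. Let $G$ be the sum over $k<M=\lceil\sigma^{-1/2}\rceil$. Let $G_j$ be the same truncation of $F(j+\cdot)$; it describes the cell $[j,j+1)$. Since $\|G\|^2/\sigma$ has a Gamma law, for fixed $c>0$,

$$\mathrm{Prob}(\|G\|^2\ge c)\le\Big(\frac{ec}{\sigma M}\Big)^Me^{-c/\sigma}=e^{-(c+o(1))/\sigma}.\tag{14}$$

Put $D=\sigma^{-1/8}$. The field $F$ is also the convolution of white noise with $\sqrt\sigma\,\pi^{-1/4}e^{-x^2/2}$. Let $\tilde F$ be the stationary field obtained by cutting this kernel off smoothly at distance $D/10$.

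The fields $F$, $\tilde F$ and $G$ agree within $\epsilon^2$ in $C^2[-D,D]$, outside an event of probability $o(e^{-C/\sigma})$ for every $C$. Indeed, outside such an event $|\zeta_k|\le k/\sigma$ for all $k\ge M$, while $e_k$ and its first two derivatives are bounded by $Ck^2(2D/\sqrt k)^k$. The difference $F-\tilde F$ and its first three derivatives are Gaussian with variance at most $e^{-cD^2}$. Since $L\le e^{C/\sigma}$, we may discard these events in all cells at once. We also assume (4), so that $\mu_L-1=o(\epsilon)$.

**Lemma 4.** Consider any sequence $\epsilon\to0$ with $\|G\|^2\le c+o(1)$, and let $S'>0$. Suppose that one of the following holds at some $x\in[-2,2]$:

- a barrier of $F$, $\tilde F$ or $G$ with $R\ge e^{(S'-o(1))/\epsilon}$ starts at $x$;
- $\psi^{-2}(x)\ge e^{(S'-o(1))/\epsilon}$.

Then $c\ge I(S')$. If $c=I(S')$, every subsequence has a further subsequence along which $G$ converges in $H$ to a minimizer.

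*Proof.* Pass to a subsequence with $G\to\phi$ weakly and $x\to x_0$. Let $J$ be the component of $\{|\phi|\ge1\}$ containing $x_0$, which is empty if $|\phi(x_0)|<1$.

There are intervals around $J\cup\{x_0\}$, arbitrarily little larger than it, with $|\phi|<1$ at both ends. Each of them eventually contains the barrier in question, or the component of $\{W>-2\theta\}$ through $x$. By (5) or (12), the action of $\phi$ on $J$ is therefore at least $S'$. So $c\ge\|\phi\|^2\ge I(S')$. In the case of equality the norms converge, and the convergence is strong. ∎

In the case of equality we call $G$ *nearly optimal*. Convergence in $H$ is uniform on the whole line. By Lemma 1(ii), each of the three fields then has exactly one barrier in $[-D,D]$, with simple turning points. Its action varies according to

$$\delta A=\frac12\int_{x_-}^{x_+}\frac{\delta V}{\sqrt{V-1}}\,dx,\tag{15}$$

and the weight is uniformly integrable. The three resistances therefore agree up to factors $1+o(1)$. By Lemma 3, so does $\int\psi^{-2}$ over a neighbourhood of the barrier. These statements hold along arbitrary sequences, so their errors are uniform over cells.

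### B. The tail of the resistance

For $t\ge1$ with $\epsilon\ln t\to S'$, we have

$$\sigma\ln\mathcal N(t)\to-I(S').\tag{16}$$

The upper bound follows from Lemma 4 and (14), or from $|G|\le\|G\|$ if $S'=0$. For the lower bound, take a minimizer for $S'+\delta$ whose barrier starts at $1/2$. Every field in a small $C^2$ neighbourhood of it has the required barrier. By the Cameron–Martin formula, this neighbourhood has probability at least $e^{-(I(S'+\delta)+o(1))/\sigma}$. Now let $\delta\to0$.

Assume the hypotheses of Theorem 1(b), and write $I=I(S)=bS$. By (16), $\sigma\ln[t\mathcal N(t)]\to bS'-I(S')$, which changes sign at $S'=S$. The function $t\mathcal N(t)$ has no upward jumps, because $\mathcal N$ is nonincreasing. Hence $L_*$ exists and $\epsilon\ln L_*\to S$.

The central estimate is much finer than (16). For every $\lambda>0$ and every sequence with $\epsilon\ln t\to S$,

$$\frac{\mathcal N(\lambda t)}{\mathcal N(t)}\to\lambda^{-a}.\tag{17}$$

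To prove it, use (14) and (16) to choose $\delta_\epsilon\to0$ so slowly that

$$D\ \mathrm{Prob}(\|G\|^2>I+\delta_\epsilon)=o(\mathcal N(t)).\tag{18}$$

Outside the event in (18), a barrier counted by $\mathcal N(t)$ makes $G$ nearly optimal, and it is the only barrier in $[-D,D]$. By stationarity and additivity, the probability that such a barrier starts in an interval of fixed length $h\le2$ is $(h+o(1))\mathcal N(t)$. We may therefore ignore $o(1)$ shifts of its starting point. We may also exchange $F$, $\tilde F$ and $G$ at the price of a factor $1+o(1)$ in $t$.

Now apply the map $G\mapsto e^{\tau\sigma/2}G$, with $\tau\in\mathbb R$ fixed, to these nearly optimal fields. It has two effects.

- By (15) and (8), the action changes by $\tau\sigma(S/a+o(1))$. The slopes change by a factor $1+o(1)$. Thus $R$ is multiplied by $e^{\tau I/a}+o(1)$.
- The density of $G$ on $\mathbb C^M$ is proportional to $e^{-\|G\|^2/\sigma}$. Probabilities are therefore multiplied by
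$$e^{M\tau\sigma}\exp\left[-(e^{\tau\sigma}-1)\|G\|^2/\sigma\right]=e^{-\tau I}+o(1),$$
because $M\sigma\to0$ and $\|G\|^2\to I$.

Choosing $e^{\tau I/a}$ slightly larger than $\lambda$ gives $\liminf\mathcal N(\lambda t)/\mathcal N(t)\ge\lambda^{-a}$. The same inequality for the pair $(\lambda t,1/\lambda)$ gives the reverse bound. This proves (17).

We record one consequence. Fix $a'\in(a,1)$. There is a $\delta_0>0$ such that, for small $\epsilon$,

$$\mathcal N(t/2)\le2^{a'}\mathcal N(t)\quad\text{whenever }|\epsilon\ln t-S|\le\delta_0.\tag{19}$$

Otherwise some sequence would violate (17).

### C. Poisson statistics of the weakest links

For $L/L_*\to\ell$, Eq. (17) gives $L\,\mathcal N(yL)\to\Lambda y^{-a}$ for all $y>0$.

Consider the events that a barrier of $\tilde F$, shorter than $D/10$ and with $R>yL$, starts in a given cell. Together with their resistances, they are independent at separations above $D/2$. The Chen–Stein theorem [15] bounds their distance from a Poisson process by sums over pairs of cells within that range. The products of single-cell probabilities sum to $O(LD\,\mathcal N(L)^2)\to0$. The joint probabilities sum to $o(L\,\mathcal N(L))\to0$ by (18).

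Also by (18), whp all cells satisfy $\|G_j\|^2\le I+\delta_\epsilon$, so the result transfers to $F$. The values $R/L$ of the barriers in the sample thus converge to a Poisson process on $(0,\infty)$ with mean number $\Lambda y^{-a}$ of points above $y$.

### D. Summation over the sample

Let $Z_j$ be the maximum of $\psi^{-2}$ in cell $j$. We first show, for any $b$ and any $S_1$ with $bS_1<I(S_1)$, that

$$\text{the cells with }Z_j\le e^{S_1/\epsilon}\text{ contribute }L(1+o(1))\text{ to }\textstyle\int\psi^{-2}\tag{20}$$

in probability.

Call a cell *quiet* if $\|G_j\|^2\le\delta$. In such a cell $\psi^{-2}=1+O(\delta)$ by (11). The expected fraction of other cells is at most $e^{-(\delta+o(1))/\sigma}$. Whp all cells within $2D$ of the ends are quiet, and (11) extends to the ends by reflection.

Take $h<\delta/(2b)$. The cells that are not quiet and have $Z_j\le e^{h/\epsilon}$ contribute $o(L)$. For $k\ge1$, a cell with $Z_j>e^{kh/\epsilon}$ has $\|G_j\|^2\ge I(kh)-h$ by Lemma 4. By (14), the cells with $e^{kh/\epsilon}<Z_j\le e^{(k+1)h/\epsilon}$ contribute on average at most

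$$L\exp\{[b(k+1)h+2h-I(kh)]/\sigma\}.$$

Since $I(s)-bs$ has a positive minimum on $[0,S_1]$, this is $o(L)$ for all $kh\le S_1$ once $h$ is small. Letting $\delta\to0$ proves (20).

For Theorem 1(a), Eq. (14) shows that whp all $\|G_j\|^2$ lie below a constant smaller than $I(S')$. By Lemma 4, all $Z_j\le e^{S'/\epsilon}$. Equation (20) then gives $f_s\to1$.

For Theorem 1(b), Eq. (20) remains true with $S_1=S-\delta_\epsilon$ if $\delta_\epsilon\to0$ slowly enough. We may also arrange that $e^{S_1/\epsilon}=o(L)$. Each remaining cell has a nearly optimal $G_j$ and lies next to a barrier with $\epsilon\ln R\to S$. The remaining cells next to that barrier contribute at most $(1+o(1))R$ by Lemma 3. Conversely, each barrier with $R>yL$ contributes $(1+o(1))R$ through such cells.

It remains to bound the sum of $R/L$ over those barriers with $R\le yL$. Since at most one starts in each cell, (19) bounds its mean, for $y\le1$, by

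$$L\sum_{k}2^{-k}y\ \mathcal N(2^{-k-1}yL)\le Cy^{1-a'}.$$

Here the sum runs over the dyadic ranges above $e^{(S-\delta_0/2)/\epsilon}$. The bound vanishes as $y\to0$.

Hence $f_s^{-1}-1$ converges in distribution to the sum of the points of the Poisson process. Its Laplace transform is

$$\exp\Big[-\int_0^\infty(1-e^{-uy})\,\Lambda a\,y^{-a-1}dy\Big],$$

which equals (9). This proves Theorem 1. ∎

## IV. The zero-superfluid probability in closed form

As $a\to0$, the series (10) tends to $1-e^{-\Lambda}$, independently of $f$. In the corresponding Thomas–Fermi regime the scale can be calculated explicitly.

**Theorem 2.** Let $\sigma\to0$ with $\epsilon\le\sigma^{3/2+\beta}$ for a fixed $\beta\in(0,1/2]$. Put $a_0=\sqrt2\epsilon/(\pi\sigma)$, and suppose that

$$(2\pi\sigma)^{-1/2}e^{-1/\sigma}L^{1-a_0}\to\Lambda\in(0,\infty).$$

Then $f_s$ converges in distribution to a variable equal to 0 with probability $\eta=1-e^{-\Lambda}$, and equal to 1 otherwise.

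In physical units,

$$\eta\simeq1-\exp\left[-\sqrt{\frac{1+\mu/U_0}{2\pi}}\;e^{-1-\mu/U_0}\Big(\frac L{\ell_c}\Big)^{1-a_0}\right],\qquad a_0=\frac{\xi\sqrt{\mu(\mu+U_0)}}{\pi\ell_cU_0}.\tag{21}$$

The two fitted constants of Eq. (1) are therefore replaced by the functions

$$\alpha=\sqrt{\frac{1+\mu/U_0}{2\pi}},\qquad\gamma=1+\frac{\xi}{\pi\ell_c}\sqrt{1+\frac{U_0}{\mu}}\ \ln\frac L{\ell_c}.\tag{22}$$

The first is the classical level-crossing prefactor. The second arises because a barrier must have resistance of order $L$ before it affects $f_s$.

*Proof.* Put $\Delta=\sqrt2\,\epsilon\ln L/\pi=O(\sigma^{1/2+\beta})$ and $v=1+\Delta$. By Rice's formula, the mean density of upcrossings of a level $u$ by $V$ is

$$\nu(u)=\sqrt{u/(2\pi\sigma)}\;e^{-u/\sigma}.$$

Thus $L\nu(v-y)\simeq\Lambda e^{y/\sigma}$ for $y=o(1)$.

Lindgren's theorem for smooth $\chi^2$ processes with rapidly decaying correlations [16] states that $\mathrm{Prob}(\max_{[0,L]}V\le u)\to e^{-\tau}$ if $u/\sigma\to\infty$ and $L\nu(u)\to\tau$. It therefore suffices to show the following for each $\delta>0$, up to events of vanishing probability:

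- $f_s\to1$ when $\max V\le v-\delta\sigma$;
- $f_s\to0$ when $\max V\ge v+\delta\sigma$.

*Shape of the high peaks.* Truncate as in Section III A, now with $M=\lceil\sigma^{-\beta/2}\rceil$ and the window $[-3,3]$. Whp the truncation error is below $\sigma^2$ in every cell, and $V$ is small near both ends of the sample. Put $\omega=\sigma^{1-\beta}$. Since $\sigma\ln L=v+O(\sigma|\ln\sigma|)$, the first bound in (14) shows that whp all $\|G_j\|^2\le v+\omega$.

Suppose $V(x_0)=v-y$ with $y=o(1)$. The component of $G_j$ orthogonal to the unit vector $K(\cdot-x_0)$ then has squared norm at most $y+\omega+O(\sigma^2)$. So $V$ is $C^2$-close to $V(x_0)e^{-(x-x_0)^2/2}$, and for $|x-x_0|\le1$,

$$V''(x)=-1+O\big(\sqrt{|y|+\omega}+\Delta+(x-x_0)^2\big).\tag{23}$$

We will use that the parabola $d-\kappa x^2/2$ has action $\pi d/\sqrt{2\kappa}$.

*The case $\max V\le v-\delta\sigma$.* Apply Lemma 2 with $r=\sigma^{1+2\beta/3}$, so that $\theta=o(\sigma)$. Let $J$ be a component of $\{W>-2\theta\}$ on which $V$ has maximum $v-y$. Then $\delta\sigma\le y\le\Delta+O(\theta)$, and (23) gives $|J|^2=O(\Delta+\theta)$. Hence

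$$\int_J\sqrt{W+3\theta}\le\frac\pi{\sqrt2}(\Delta-y+C\theta)\big(1+C\sqrt{y+\omega}+C\Delta\big)\le\epsilon\ln L-y.$$

The last step uses $\Delta\sqrt y=o(y)$ and $\Delta\sqrt\omega+\Delta^2=o(\sigma)$. By (12), $\psi^{-2}\le\theta^{-1}Le^{-y/\epsilon}$ on $J$.

The mean number of cells in which $V$ exceeds $v-y-\sigma$ is at most $Ce^{y/\sigma}$. Sum over $y=(\delta+k)\sigma$ with $k\ge0$. Since $\sigma/\epsilon\ge\sigma^{-1/2}$, all these components together contribute $o(L)$ to $\int\psi^{-2}$.

Outside them, $\psi^2\ge\theta$. For fixed small $h>0$, the set $\{V>h\}$ has mean measure $Le^{-h/\sigma}=o(\theta L)$. On its complement $\psi^{-2}=1+O(h)$. Thus $f_s\to1$.

*The case $\max V\ge v+\delta\sigma$.* The maximum is at most $v+2\omega$. Place it at $x=0$. By (23) and (4),

$$W\ge k(x)^2:=\Delta+\delta\sigma/2-\kappa x^2/2,\qquad \kappa=1+C(\sqrt\omega+\Delta),$$

on the interval where the right side is positive. The action $A$ of this parabola is at least $\epsilon\ln L+\delta\sigma$.

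Put $\Theta(x)=\int_0^xk$ and $\varphi=\cosh(\Theta/\epsilon)$. Since $k'$ and $\Theta$ have opposite signs, $\epsilon^2\varphi''\le k^2\varphi$. The maximum principle and (4) give $\psi\le2\varphi/\cosh(A/2\epsilon)$. As $k\le1$,

$$\int\psi^{-2}dx\ge\tfrac14\cosh^2(A/2\epsilon)\int\frac{d\Theta}{\cosh^2(\Theta/\epsilon)}\ge c\,\epsilon\,Le^{\delta\sigma/\epsilon}.$$

This is much larger than $L$, because $\sigma\ge\epsilon^{2/3}$. Thus $f_s\to0$. ∎

## V. Conclusion

For weak and smooth speckle, the inverse superfluid fraction at the fragmentation length is one plus a stable variable. The whole distribution depends only on $L/L_*$ and on the index of the optimal barrier. This gives a testable prediction: the cumulative distribution behaves as $f^a$ at small $f$, with $a\simeq\mu\xi/(\pi U_0\ell_c)$ when this number is small.

Both theorems are asymptotic, and we have no error bounds at the parameters simulated in Ref. [6]. For orientation only, $U_0=0.2\mu$, $\ell_c=10\xi$ and $L=64\ell_c$ give $b\approx2.6$. Equation (22) then gives $\alpha\approx0.98$ and $\gamma\approx1.15$, against the fitted $0.86$ and $1.28$.

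Some questions remain open. At fixed $b$ we have determined the exponential order of $L_*$, but not its prefactor in closed form. We have not excluded a countable set of irregular $b$ below $1.6$. The range $\sigma^{3/2}\lesssim\epsilon\ll\sigma$ lies between the two theorems. The limit $L\to\infty$ at fixed disorder, point impurities and quantum fluctuations are not treated.

## Appendix A: The optimal barrier

We prove Lemma 1.

**Existence and part (i).** Equation (6) gives

$$\|\phi\|^2\ge\frac1{2\sqrt\pi}\int|\phi|^2\ge\frac1{\sqrt\pi}\int\sqrt{(|\phi|^2-1)_+}.$$

The first inequality bounds $|J|$ along a minimizing sequence. After translation, weak compactness yields a minimizer. The trial function $e^{h/2}K$ has squared norm $e^h$ and action at least $\pi h/\sqrt2$. Therefore

$$1\le I(S)\le e^{\sqrt2S/\pi}.\tag{A1}$$

For $\lambda>1$, the dilation $\phi(x/\lambda)$ multiplies the action by $\lambda$. By (6), it multiplies $\|\phi\|^2$ by less than $\lambda$. So $I/S$ decreases strictly. Since $I$ is nondecreasing, it is continuous, and $\ln I$ is Lipschitz in $\ln S$.

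The first display gives $I/S\ge1/\sqrt\pi$. The function $(2\pi)^{-1/2}K*1_{[0,l]}$ has squared norm at most $l/\sqrt\pi$ and action $l-O(1)$. This identifies the limit.

**Positivity.** Let $\chi$ be a minimizer for $S>0$, and take $J=[x_-,x_+]$ to be a full component of $\{|\chi|\ge1\}$. The set

$$\mathcal C=\Big\{u\in C(J,\mathbb R):\ u\ge1,\ \int_J\sqrt{u^2-1}\ge S\Big\}$$

is convex and has interior points. Let $\phi$ be the real element of $H$ of least norm whose restriction lies in $\mathcal C$.

Separate $\mathcal C$ from the restriction of the open ball of radius $\|\phi\|$. The Hahn–Banach theorem gives a nonzero measure $\rho$ on $J$ with

$$\int u\,d\rho\ge\|\phi\|\,\|K*\rho\|\quad\text{for all }u\in\mathcal C.$$

It is nonnegative, because $\mathcal C$ is stable under adding nonnegative functions. Taking $u=\phi$ gives equality in the Cauchy–Schwarz inequality. So we can normalize $\rho$ to make $\phi=K*\rho$.

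Now take $u=|\chi|$, and write $\chi=|\chi|e^{i\vartheta}$ on $J$. Since $K>0$,

$$\|\phi\|^2\le\int|\chi|\,d\rho\le\|\chi\|\,\|K*(e^{i\vartheta}\rho)\|\le\|\chi\|\,\|\phi\|\le\|\phi\|^2.$$

Equality throughout forces $\chi$ to be a constant phase times $\phi$.

**Shape.** We have $\phi(x_\pm)=1$. The measure $\rho$ is not a point mass at an endpoint, since then $\phi\le1$. Hence $\phi'>0$ on $(-\infty,x_-]$ and $\phi'<0$ on $[x_+,\infty)$.

Put $X=(x-y)^2/4$, and let $p$ be its mean under the normalized weight $e^{-X}d\rho(x)d\rho(y)$. Since $\rho$ cannot be an interior point mass if it is to be treated below, we check this case first: for $\rho$ a point mass, $\phi=e^{h/2}K$ is strictly decreasing away from its centre and exceeds 1 throughout the interior of $J$. In all other cases $p>0$. Symmetrizing in $x$ and $y$ gives

$$\langle\phi,x\phi'\rangle_H=\int x\phi'\,d\rho=-p\|\phi\|^2,\qquad\|\phi'\|^2=(\tfrac12-p)\|\phi\|^2.\tag{A2}$$

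Suppose $\phi=1$ at an interior point of $J$, so that $p>0$. The function $h=x\phi'+p\phi/2$ is positive at every such point, and $\langle\phi,h\rangle_H<0$. For small $\delta>0$, the function $\phi+\delta h$ therefore has smaller norm. Its action is larger: $(\phi^2-1)^{-1/2}$ is not integrable at those points, so the gain there exceeds the $O(\delta)$ change elsewhere. This contradicts minimality.

Thus $\phi>1$ inside $J$. The action equals $S$, since otherwise we could scale $\phi$ down. In particular $I$ increases strictly.

By (15) and the Lagrange multiplier rule, $\phi$ is proportional to $K*(w1_J)$, where $w=\phi/\sqrt{\phi^2-1}$. So $d\rho\propto w\,dx$. Integration by parts gives $\int_Jw\,x\phi'=-S$. With (A2), this yields

$$p=S\Big/\int_Jw\phi=a/2,\qquad 0<a<1.$$

**The index.** Under $\phi\mapsto e^{\tau/2}\phi$, Eq. (15) gives $d\ln A/d\tau=1/a$. Hence the graph of $\ln I$ against $\ln S$ is touched from above at $S$ by a curve of slope $a$. This completes part (ii).

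If two minimizers have different indices, choose a rational $q$ between them. Then $\ln I-q\ln S$ has a strict local maximum at $S$. Any function has at most countably many strict local maxima, so such $S$ are countable.

**Uniqueness for $S\le1$.** Let $l=|J|$. From $\phi(x_-)+\phi(x_+)=2$ and the Cauchy–Schwarz inequality,

$$I(S)\ge\frac{2}{1+e^{-l^2/4}}.\tag{A3}$$

By (A1), $I(S)<1.57<2/(1+e^{-3/2})$. So $l^2<6$.

Let $\phi$ and $\chi$ be positive minimizers with barriers $(0,l)$ and $(0,\lambda l)$. Put $B=\int_0^l\sqrt{w^2-1}$ and $Q(\lambda)=\|K*w(\cdot/\lambda)\|$, with $w$ extended by zero. For $u,w\ge1$ we have $uw\ge\sqrt{u^2-1}+\sqrt{w^2-1}$. Therefore

$$S+\lambda B\le\int\chi(x)\,w(x/\lambda)\,dx\le\|\chi\|\,Q(\lambda).\tag{A4}$$

Equality holds for $\chi=\phi$ and $\lambda=1$.

Now $Q^2=\lambda^2\iint w(x)w(y)e^{-X}$ with $X=\lambda^2(x-y)^2/4$. Averaging with this weight, we find

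$$\lambda Q'/Q=1-\langle X\rangle,\qquad\lambda^2Q''/Q=2\langle X^2\rangle-3\langle X\rangle-\langle X\rangle^2.$$

At $\lambda=1$ we have $\langle X\rangle=p=S/(S+B)$. So $S+\lambda B$ is the tangent to $\|\phi\|Q$ there.

Between the two barrier lengths $X\le3/2$, so $Q$ is strictly concave. Then (A4) forces $\lambda=1$, and equality in the Cauchy–Schwarz inequality forces $\chi=\phi$. This proves part (iii).

**Small action.** By (A1) and (A3), $l^2=O(S)$ and $V=\phi^2\le1+O(S)$. Differentiating $\phi=K*\rho$ gives $(\ln V)''=-1+\mathrm{Var}/2$, where Var is the variance of a probability measure on $J$. Thus $(\ln V)''=-1+O(S)$.

Changing the integration variable to $\ln V$ on each side of the maximum gives $\int_JV/\sqrt{V-1}=\sqrt2\pi(1+O(S))$. This is the expansion of $a$. Integrating $d\ln I=a\,d\ln S$ gives that of $I$. ∎

## Appendix B: The condensate density near a barrier

**Chemical potential.** At a maximum of $\psi$ we have $W+\psi^2\le0$, so $\psi^2\le\mu_L$.

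Put $n=1-\sigma$, $\delta n=\psi^2-n$, $\delta V=V-\overline V$ and $T=\epsilon^2\overline{\psi'^2}$. Comparing the energy with that of the uniform state gives

$$T+\overline{\delta V\,\delta n}+\tfrac12\overline{\delta n^2}\le0.$$

Hence $T$ and $\overline{\delta n^2}$ are $O(\overline{\delta V^2})$. Multiplying the GP equation by $\psi$ and averaging gives

$$n(\mu_L-\overline V-n)=T+\overline{\delta V\,\delta n}+\overline{\delta n^2}.$$

For $L\ge\sigma^{-3}$, Chebyshev's inequality gives $\overline V=\sigma+o(\sigma^2)$ and $\overline{\delta V^2}=O(\sigma^2)$ whp. This proves (4).

**Proof of Lemma 2.** Work on $[-r,r]$, centred at the point considered. At the maximum of $\cos(\pi x/2r)/\psi$ we have $\psi''/\psi\ge-(\pi/2r)^2$. At the maximum of $\psi/\varphi$, with $\varphi=r^2/(r^2-x^2)$, we have $\psi''/\psi\le\varphi''/\varphi\le8\varphi^2/r^2$. Inserting these in the GP equation gives, for any $r>0$,

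$$\min_{[-r,r]}(-W)-\frac{8\epsilon^2}{r^2}\le\psi(0)^2\le\max_{[-r,r]}W_-+\frac{8\epsilon^2}{r^2}.\tag{B1}$$

For $\epsilon^2\le r^3$ this gives $|\psi^2-W_-|\le(C_0+8)r$.

It follows that $z=\epsilon\psi'/\psi$ obeys $\epsilon z'\le k^2-z^2$ on $[-r,r]$, with $k^2=W_+(0)+(2C_0+8)r$. Compare $z$ with $k\coth[k(x+r)/\epsilon]$, and repeat after reflection. The result is

$$z(0)^2\le k^2\coth^2(kr/\epsilon)\le k^2+\epsilon^2/r^2,$$

which proves (11). Integrating $\psi'/\psi$ from each end of $J$ and averaging the two bounds proves (12). ∎

**Proof of Lemma 3.** Put $\beta_\pm=|W'(x_\pm)|$. Near $x_-$, set

$$x=x_-+(\epsilon^2/\beta_-)^{1/3}s,\qquad\psi=\sqrt2\,(\epsilon\beta_-)^{1/3}q(s).$$

By (11), the rescaled functions and their second derivatives are locally bounded. Every subsequential limit solves $q''=sq+2q^3$ and satisfies $2q^2=|s|+O(1)$ for $s<0$.

Inside the barrier, (B1) gives $\psi^2\le8\epsilon^2/d^2$, where $d$ is the distance to the nearer turning point. Hence $q\to0$ as $s\to+\infty$. Hastings and McLeod [17] proved that these conditions determine $q$ uniquely, and that $q\sim\mathrm{Ai}(s)$ as $s\to+\infty$. The same holds at $x_+$. This boundary layer is well known [8,18].

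Remove the layers $s<s_0$ at both ends of the barrier. On the remaining interval, regard the GP equation as linear, with potential $W+\psi^2$. Put $\Theta(x)=\int_{x_-}^x\sqrt W$ and $A=\Theta(x_+)$.

The Liouville–Green theorem [19] gives two solutions $W^{-1/4}e^{\pm\Theta/\epsilon}$ with relative errors at most $e^{\mathcal V/2}-1$, where

$$\mathcal V=\int\Big(\epsilon\,\big|W^{-1/4}(W^{-1/4})''\big|+\frac{\psi^2}{\epsilon\sqrt W}\Big)dx\le C\epsilon\int d^{-5/2}dx\le Cs_0^{-3/2}.$$

Here we used $W\ge cd$. Match $\psi$ at both ends using $\mathrm{Ai}(s)\sim e^{-2s^{3/2}/3}/(2\sqrt\pi s^{1/4})$. This gives

$$\psi\simeq W^{-1/4}\big(c_-e^{-\Theta/\epsilon}+c_+e^{\Theta/\epsilon}\big),\qquad c_-=\sqrt{\frac{\epsilon\beta_-}{2\pi}},\qquad c_+=\sqrt{\frac{\epsilon\beta_+}{2\pi}}\;e^{-A/\epsilon}.$$

The relative error vanishes uniformly when first $\epsilon\to0$ and then $s_0\to\infty$. Therefore

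$$\int\psi^{-2}dx\simeq\int\frac{d\Theta}{(c_-e^{-\Theta/\epsilon}+c_+e^{\Theta/\epsilon})^2}\simeq\frac{\epsilon}{2c_-c_+}=\frac{\pi e^{A/\epsilon}}{\sqrt{\beta_-\beta_+}}.$$

In the two layers and outside the barrier, (11) gives $\psi^{-2}\le e^{o(1)/\epsilon}$, which is negligible. ∎
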